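\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Griffith fracture with non-interpenetration\\ as a limit of atomistic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

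\begin{abstract}
\noindent We study a planar lattice in which nearest neighbours are bonded by a Lennard-Jones potential and all other pairs of atoms repel each other at short range. At the scaling where elastic and surface energies compete, we prove that the $\Gamma$-limit is the linearized anisotropic Griffith energy with the non-interpenetration condition on the crack. No assumption is made on the geometry of cracks or on local rotations. For the positive-determinant model of Braides and Gelli we obtain the same limit domain, and the same limit energy on all displacements satisfying their opening conditions. At finite deformations, repulsion yields Griffith's surface energy on injective piecewise isometries. The upper bounds at small strain rest on a density theorem: non-interpenetrating displacements can be approximated in energy by piecewise smooth ones with finitely many disjoint straight cracks, without ever violating the constraint.
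\end{abstract}

\section*{Introduction}

This paper concerns the way in which a cracked solid inherits impenetrability from its atoms. On the atomistic side we have a sum of pair potentials, such as the normalized Lennard-Jones potential $J(r)=(r^{-6}-1)^2$. On the continuum side the standard model \cite{FM} is the energy
\begin{equation}\label{griffith}
\int_\Om Q(e(v))\,dx+\int_{S_v}\varphi(\nu_v)\,d\HH
\end{equation}
of a displacement $v$ with strain $e(v)$ and crack $S_v$. The two lips of the crack are kept from overlapping by the unilateral condition
\begin{equation}\label{contact}
\la v^+-v^-,\nu_v\ra\ge0\quad\text{on }S_v .
\end{equation}

For chains of atoms the passage from one description to the other is understood \cite{Tr,BLO}. If the spacing is $\e$, strains of order $\sqrt\e$ give \eqref{griffith}, and the ordering of the atoms gives \eqref{contact}.

In the plane there is no ordering. Braides and Gelli \cite{BG}, following Friesecke and Theil \cite{FT}, replace it by the requirement that each lattice triangle keep its orientation. They ask whether an opening condition survives in the limit, and what the limit energy is. At finite deformations their examples point to non-local effects, which lead them to question the determinant constraint itself. At strains of order $\sqrt\e$ they propose \eqref{griffith}--\eqref{contact} as the limit, and they single out the lack of a density theorem under the constraint as the obstacle to a proof \cite[Section 7]{BG}.

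We treat their energy together with a second one, in which the determinant constraint is dropped and atoms that are not bonded simply repel each other at short distance. Our results are the following.

$\bullet$ With repulsion, the $\Gamma$-limit at small strain is exactly \eqref{griffith} under the non-interpenetration condition, and minimizers of confined problems converge (Theorem \ref{main}, Corollary \ref{minima}).

$\bullet$ With the determinant constraint, the limit is finite on the same class of displacements. It equals \eqref{griffith} whenever the crack satisfies the opening conditions of \cite{BG} (Theorem \ref{maindet}).

$\bullet$ With repulsion, the $\Gamma$-limit at finite deformations is the Griffith surface energy on injective piecewise isometries. No auxiliary cracks or conditions at junctions appear (Theorem \ref{mainfin}).

$\bullet$ The missing density theorem holds (Theorem \ref{density}).

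The closest earlier results are these. Friedrich and Schmidt \cite{FS} derived \eqref{griffith} from a triangular lattice in a small-displacement regime. Friedrich \cite{F} derived a linearized Griffith energy from planar nonlinear elasticity, using the rigidity estimate of \cite{FS2}. Condition \eqref{contact} is absent from both limits. Giacomini and Ponsiglione \cite{GP} discussed \eqref{contact} as the linearization of injectivity. Almi, Davoli and Friedrich \cite{ADF} proved it, in a continuum model, for sequences whose energies are assumed to converge to the Griffith energy, and they constructed recovery sequences converging in measure. They also showed that bounded energy alone does not imply \eqref{contact}. We find that an $L^2$ bound on the displacements restores it. Finally, the usual density results \cite{Ch,CC} do not preserve \eqref{contact}. For this reason Chambolle, Conti and Francfort \cite{CCF} proved their phase-field approximation of \eqref{griffith}--\eqref{contact} by a direct construction.

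Impenetrability is also a tool in our lower bound. It lets us compare straight segments in the reference and in the deformed configuration, as in the work of John \cite{J}, and this gives a short proof of a rigidity estimate in the presence of cracks. For the density theorem we replace arcs of the crack by their chords, and a flux identity shows that the chords almost satisfy \eqref{contact}. The rest of the crack is covered by triangles, in which we use the elements of Raviart and Thomas \cite{RT} together with rotating circular segments.

\section{Notation and preliminary results}

We write $a^\perp$ for the rotation of $a$ by $\pi/2$, $t^\pm$ for the positive and negative parts of a number, and $\partial^*E$ for the essential boundary of $E$. For $\xi\in S^1$, the \emph{$\xi$-lines} are $\ell_s=s\xi^\perp+\R\xi$, and sets of $\xi$-lines are measured through the parameter $s$. We often use that an affine map bounded by $M$ on a fixed fraction of a ball of radius $t$ is bounded by $CM$ on the ball and has gradient at most $CM/t$. The same holds for $L^2$ means.

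For $SBV$ functions and Caccioppoli partitions we refer to \cite{AFP}. Following \cite{DM}, a measurable $v:\Om\to\R^2$ is in $GSBD(\Om)$ if there is a finite measure $\lambda$ such that, for every $\xi$, almost every slice $f_s=\la v,\xi\ra|_{\ell_s\cap\Om}$ is in $SBV_{\rm loc}$ and
\[
\int\Big(\int_{B\cap\ell_s}|f_s'|+\sum_{B\cap S_{f_s}}\min\{|[f_s]|,1\}\Big)ds\le\lambda(B)\quad\text{for Borel sets }B\subset\Om.
\]
Such a $v$ has an approximate symmetric gradient $e(v)$ and a rectifiable jump set $S_v$, with normal $\nu_v$ and jump $[v]=v^+-v^-$. One has $f_s'=\la e(v)\xi,\xi\ra$, and $f_s$ jumps exactly at the points of $S_v$ where $\la[v],\xi\ra\ne0$. The space $GSBD^2$ is defined by $e(v)\in L^2$ and $\HH(S_v)<\infty$. We set
\[
\|v\|_*^2=\|v\|_{L^2}^2+\|e(v)\|_{L^2}^2 .
\]

\begin{theorem}[Cagnetti, Chambolle and Scardia \cite{CCS}]\label{ccs}
Let $D$ be a bounded Lipschitz domain and $v\in GSBD^2(D)$. There are a set of finite perimeter $\omega\subset D$ and $w\in H^1(D;\R^2)$ with $w=v$ on $D\setminus\omega$ and
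\[
\HH(\partial^*\omega)\le C\HH(S_v),\qquad \|e(w)\|_{L^2(D)}\le C\|e(v)\|_{L^2(D)} .
\]
The constant depends only on $D$ and is invariant under dilations.
\end{theorem}

\begin{theorem}[Chambolle, Giacomini and Ponsiglione \cite{CGP}]\label{cgp}
If $y\in SBV(\Om;\R^2)$, $\HH(S_y)<\infty$ and $\nabla y\in SO(2)$ a.e., then $y$ is a rigid motion on each set of a Caccioppoli partition of $\Om$.
\end{theorem}

An \emph{injective piecewise isometry} on a set $P$ of finite perimeter is a map $y=\sum_ka_k\one_{P_k}$, where $(P_k)$ is a Caccioppoli partition of $P$, the $a_k$ are distinct isometries (reflections are allowed), and the sets $a_k(P_k)$ overlap only in null sets.

Such a map jumps at $\HH$-a.e.\ point of each interface $\partial^*P_k\cap\partial^*P_l$. Otherwise $a_k$ and $a_l$ would agree on a subset of the interface of positive length, and would differ by the reflection in a line containing that subset. At a typical point of the subset, $P_k$ and $P_l$ blow up to the two half-planes bounded by this line, so their images would overlap.

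\begin{lemma}\label{limits}
Let $y_j$ be Lipschitz maps and let $P_j=P_j^+\cup P_j^-$ lie in a fixed ball, with $P_j^\pm$ of equibounded perimeter. Assume that $y_j$ is injective on $P_j$, that $|y_j|+|\nabla y_j|\le C$ there, that $\pm\det\nabla y_j>0$ on $P_j^\pm$, and that $\int_{P_j}\dist^2(\nabla y_j,O(2))\to0$. Then, along a subsequence,
\[
\one_{P_j}\to\one_P,\qquad y_j\one_{P_j}\to y\one_P,\qquad\nabla y_j\one_{P_j}\to\nabla y\one_P\quad\text{in }L^2,
\]
where $y$ is an injective piecewise isometry on $P$.
\end{lemma}

\begin{proof}
We may assume that $P_j^\pm$ converge. Let $z_j=y_j$ on $P_j^+$ and $z_j={\rm id}$ elsewhere. By Ambrosio's compactness theorem and the weak continuity of minors in $SBV$ \cite[Chapters 4 and 5]{AFP}, a subsequence converges to some $z$ with $\HH(S_z)<\infty$, and $\nabla z_j\rightharpoonup\nabla z$, $\det\nabla z_j\rightharpoonup\det\nabla z$. Thus $\nabla z$ lies in the convex hull of $SO(2)$ and has determinant $1$, so it is a rotation. The gradients converge strongly because their norms converge, and Theorem \ref{cgp} applies. On $P_j^-$ we argue likewise after a reflection.

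For $0\le\zeta\in C_c(\R^2)$, injectivity gives $\int_{P_j}\zeta(y_j)|\det\nabla y_j|\le\int\zeta$. Hence $\int_P\zeta(y)\le\int\zeta$, and the images of the pieces do not overlap.
\end{proof}

\section{Formulation of the problem and main results}

Let $\Om\subset\R^2$ be a bounded Lipschitz open set. Let $\mathbf T$ be the lattice generated by $\eta_1=(1,0)$ and $\eta_2=(1/2,\sqrt3/2)$, and put $\eta_3=\eta_2-\eta_1$. The bond directions and the \emph{coordinate normals} are
\[
\mathsf S=\{\pm\eta_1,\pm\eta_2,\pm\eta_3\},\qquad\mathsf D=\{\eta^\perp:\eta\in\mathsf S\}.
\]
The \emph{atoms} are the points of $\e\mathbf T\cap\Om$, and a \emph{bond} is a pair of atoms at distance $\e$. A map on the atoms is identified with its affine interpolation on the closed lattice triangles contained in $\Om$, extended by $0$ to the rest of $\Om$.

We consider two potentials $J,V:[0,\infty)\to[0,\infty]$ with these properties.
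\begin{itemize}
\item[(J)] $J$ is finite and continuous on $(0,\infty)$ and vanishes only at $1$. It is $C^2$ near $1$ with $J''(1)>0$. Moreover $J(0)=J(0+)=\infty$, $J(r)\to J_\infty\in(0,\infty)$ as $r\to\infty$, and $J\le J_\infty$ on $[1,\infty)$.
\item[(V)] For some $\rho_0\in(1/\sqrt3,1)$ and $\rho_1<\sqrt3$, we have $\inf_{[0,\rho_0]}V>0$ and $V=0$ on $[\rho_1,\infty)$.
\end{itemize}
The basic example is the Lennard-Jones potential together with its repulsive branch $V=J\one_{[0,1]}$. Hard discs are also allowed. Summing over unordered pairs of atoms, we define
\[
E_\e(y)=\e\sum_{|i-j|=\e}J\Big(\frac{|y(i)-y(j)|}\e\Big)+\e\sum_{|i-j|>\e}V\Big(\frac{|y(i)-y(j)|}\e\Big).
\]
The energy $E_\e^{\det}(y)$ of \cite{BG} is the first sum alone if $\det\nabla y>0$ on all triangles contained in $\Om$, and is $+\infty$ otherwise. For small deformations we put
\[
\delta=\sqrt\e,\qquad F_\e(v)=E_\e({\rm id}+\delta v),\qquad F^{\det}_\e(v)=E^{\det}_\e({\rm id}+\delta v).
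\]

\begin{definition}[non-interpenetrating displacements]
$\A(\Om)$ is the set of $v\in GSBD^2(\Om)\cap L^2(\Om;\R^2)$ such that
\begin{equation}\label{weak}
m_v:=\dv v-\tr e(v)\ge0\quad\text{in the sense of distributions.}
\end{equation}
\end{definition}

If $v\in SBD$, for instance if $v$ is bounded, then $m_v=\la[v],\nu_v\ra\HH|_{S_v}$, and \eqref{weak} is precisely \eqref{contact}. In general $[v]$ need not be integrable, but \eqref{weak} still implies \eqref{contact}; see the proof of Lemma \ref{chord}. The limit energy is
\[
F(v)=\int_\Om Q(e(v))\,dx+\int_{S_v}\varphi(\nu_v)\,d\HH\quad\text{if }v\in\A(\Om),
\]
and $F(v)=+\infty$ otherwise, where
\[
Q(e)=\frac{J''(1)}{\sqrt3}\sum_{k=1}^3\la e\eta_k,\eta_k\ra^2,\qquad
\varphi(\nu)=\frac{2J_\infty}{\sqrt3}\sum_{k=1}^3|\la\nu,\eta_k\ra|=\frac{4J_\infty}{\sqrt3}\max_k|\la\nu,\eta_k\ra| .
\]

\begin{theorem}[small deformations]\label{main}
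{\rm(i)} If $F_\e(v_\e)+\|v_\e\|_{L^2}\le C$ along a sequence $\e\to0$, then $(v_\e)$ is precompact in $L^1$. If moreover $v_\e\to v$ in $L^1$, then $v\in\A(\Om)$ and $F(v)\le\liminf F_\e(v_\e)$.

{\rm(ii)} For every $v\in\A(\Om)$ there are $v_\e\to v$ in $L^2$ with $F_\e(v_\e)\to F(v)$.
\end{theorem}

In particular $F_\e$ $\Gamma$-converges to $F$ in $L^2$. The theorem and Fatou's lemma give the following. Dirichlet data can be added, see Remark \ref{dirichlet}.

\begin{corollary}\label{minima}
Let $\Psi$ be a Carath\'eodory function with $c|z|^2-C\le\Psi(x,z)\le C(1+|z|^2)$, where $c>0$. Then the infima of $F_\e(v)+\int_\Om\Psi(x,v)$ converge to the minimum of $F(v)+\int_\Om\Psi(x,v)$. Almost minimizers converge in $L^1$, along subsequences, to minimizers.
\end{corollary}

Some confinement is needed. In \cite{ADF} a strip of width of order $\delta$ is removed and placed far away, so that \eqref{contact} fails while the energy and the $L^1$ norm stay bounded. The same can be done for $F_\e$.

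For a unit vector $\nu\notin\mathsf D$ let $\nu_1,\nu_2$ be the two coordinate normals adjacent to $\nu$. For $\nu\in\mathsf D$ let $\nu_1=\nu_2=\nu$. The linearized opening conditions of \cite{BG} are
\begin{equation}\label{facet}
\la[v],\nu_1\ra\ge0,\qquad\la[v],\nu_2\ra\ge0,\qquad\text{with }\nu=\nu_v .
\end{equation}

\begin{theorem}[determinant constraint]\label{maindet}
Theorem \ref{main}{\rm(i)} holds for $F_\e^{\det}$ along sequences with $\delta\|v_\e\|_\infty\to0$. For every $v\in\A(\Om)$ there is such a sequence with $v_\e\to v$ in $L^2$ and
\[
\limsup_{\e\to0}F^{\det}_\e(v_\e)\le F(v)+C\HH\big(\{x\in S_v:\eqref{facet}\text{ fails}\}\big),
\]
where $C$ depends only on $J$.
\end{theorem}

\begin{theorem}[finite deformations]\label{mainfin}
If $E_\e(y_\e)+\|y_\e\|_\infty\le C$, then $(y_\e)$ is precompact in $L^1$. If moreover $y_\e\to y$, then $y$ is an injective piecewise isometry on $\Om$ and
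\[
\int_{S_y}\varphi(\nu_y)\,d\HH\le\liminf_{\e\to0}E_\e(y_\e).
\]
Every bounded injective piecewise isometry is the $L^1$ limit of a uniformly bounded sequence whose energies converge to the left-hand side.
\end{theorem}

\section{Compactness and the lower bound}

Let $y=y_\e$ have bounded energy $E_\e$ or $E_\e^{\det}$. In the second case we assume $y_\e\to{\rm id}$ uniformly, and we work in an arbitrary smooth open set compactly contained in $\Om$, still called $\Om$. This suffices, since the final estimates are local and uniform.

Let $\mathcal E_i$ be half the sum of the terms $J(\cdot)$ and $V(\cdot)$ of the energy that involve the atom $i$, and let $\mu_\e(B)=\e\sum_{i\in B}\mathcal E_i$. We may assume that $\mu_\e$ converges weakly$^*$ to a measure $\mu$.

A triangle is \emph{good} if its distance from $\R^2\setminus\Om$ exceeds $6\e$ and $\mathcal E_i\le c_0$ for all atoms within distance $5\e$ of it. Otherwise it is \emph{bad}. Let $G$ be the union of the closed good triangles, and $d_\e=\dist(\nabla y,O(2))$.

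\begin{lemma}\label{good}
If $c_0$ and $\e$ are small, then $y$ is injective on $G$. For $x\in G$, it is $2$-bi-Lipschitz on $B_{3\e}(x)$, with $d_\e\le1/2$ there. For every Borel set $B\subset\Om$ at distance more than $7\e$ from $\partial\Om$,
\begin{equation}\label{basic}
\e\,\#\{\text{bad triangles meeting }B\}+\frac1\e\int_{B\cap G}d_\e^2\le C\mu_\e(B+B_{7\e}).
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\e=1$, and let $x\in G$. As $c_0\to0$, the bonds near $x$ have deformed length close to $1$. The opposite vertices of two adjacent triangles are therefore at distance close to $\sqrt3$ or to $0$. The second case is excluded by (V), or by the determinant constraint. So $\nabla y$ is uniformly close to one orthogonal matrix on $B_3(x)$. This gives the local statement, and \eqref{basic} follows from $J''(1)>0$.

For $E_\e$, suppose that $y(x')=y(x)$ with $x'\in G$. The atom $j$ closest to $x'$ satisfies $|y(j)-y(x)|<1$. The covering radius of $\mathbf T$ is $1/\sqrt3<\rho_0$, so some atom $i\in B_2(x)$ has $|y(i)-y(j)|<\rho_0$. Since $\mathcal E_i\le c_0$, this forces $i=j$. Then $x'\in B_3(x)$, whence $x'=x$.

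For $E_\e^{\det}$, uniform convergence shows that the degree of $y$ on a slightly larger set is $1$ at all points of $y(\Om)$. As $\det\nabla y>0$, almost every such point has one preimage. The map $y$ is open near $G$, so it is injective on $G$.
\end{proof}

Adjacent good triangles have the same orientation. Hence the boundaries of the two sets $G\cap\{\pm\det\nabla y>0\}$ consist of sides of bad triangles, and their length is controlled by \eqref{basic}.

\begin{lemma}[rigidity where the energy is low]\label{john}
For every $\tau\in(0,1)$ there are $\kappa,C_\tau>0$ with the following property. If $t\ge\e$, $B_{20t}(x)\subset\Om$ and $\mu_\e(B_{20t}(x))\le\kappa t$, then there is an isometry $a$ such that
\[
|y-a|\le C_\tau\, m_t(x),\qquad m_t(x):=\delta\sqrt{\mu_\e(B_{20t}(x))},
\]
on $B_t(x)$, outside a set of measure at most $\tau|B_t|$.
\end{lemma}

\begin{proof}
All balls are centred at $x$, and $m=m_t(x)$. Integrating in the variables $p$ and $q-p$, we have for $f\ge0$
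\begin{equation}\label{pairs}
\iint_{|p-q|<4t}\int_{[p,q]}f\,d\HH\,dp\,dq\le Ct^3\int_{\R^2}f .
\end{equation}
Similarly, the pairs with $|p-q|<4t$ whose segment meets a given set of diameter $2\e$ have measure at most $Ct^3\e$.

Let $\Sigma$ be the union of the closed bad triangles meeting $B_{10t}$. There are at most $C\kappa t/\e$ of them. Put $U=B_{10t}\setminus\Sigma\subset G$. Among the pairs $(p,q)\in B_t\times B_t$, discard those for which $[p,q]$ meets $\Sigma$. The others satisfy $|y(p)-y(q)|<4t$. Discard also those for which $[y(p),y(q)]$ meets $y(\Sigma\cap G)$. Since $y$ is injective on $U$ and $|\det\nabla y|\ge1/4$ there, we have discarded a fraction at most $C\kappa$ of the pairs.

For a remaining pair, lift $[y(p),y(q)]$ to $U$, starting at $p$. The lift has length less than $8t$, so it can leave $U$ only at a point of $\Sigma\cap G$, which is excluded. By injectivity it ends at $q$. Comparing each of the two segments with its image or its lift, we get for a.e.\ such pair
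\[
\Delta(p,q):=\big||y(p)-y(q)|-|p-q|\big|\le\int_{[p,q]}d_\e+2\int_{[y(p),y(q)]}d_\e\circ(y|_U)^{-1}.
\]
By \eqref{pairs} and \eqref{basic}, the integral of $\Delta$ over the remaining pairs is at most $Ct^3\int_Ud_\e\le Ct^4m$. Thus
\[
\Delta\le\Delta_0:=\kappa^{-1/4}m
\]
except for a fraction $C\kappa^{1/4}$ of all pairs. Note that $\Delta_0\le\kappa^{1/4}t$.

Take an equilateral triangle of side $t$ centred at $x$. For small $\kappa$, averaging gives points $p_1,p_2,p_3$ within $t/10$ of its vertices such that $\Delta(p_k,p_l)\le\Delta_0$, and $\Delta(p_k,q)\le\Delta_0$ for all $k$ and all $q$ outside a set of measure $\tau|B_t|$. There is then an isometry $a$ with $|y(p_k)-a(p_k)|\le C\Delta_0$. For $q$ as above, $q'=a^{-1}(y(q))$ satisfies $\big||q'-p_k|^2-|q-p_k|^2\big|\le C\Delta_0t$. Subtracting these relations gives $|\la q'-q,p_k-p_l\ra|\le C\Delta_0t$, so $|q'-q|\le C\Delta_0$.
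\end{proof}

From now on $y={\rm id}+\delta v_\e$. A line of atoms could shorten at no cost by rotating, and the energy would then fail to control the slices of $v_\e$. The next lemma excludes this on lines that are not broken.

\begin{lemma}\label{buckling}
Let $\xi\in S^1$, $K\ge1$, and let $R'\Subset R\Subset\Om$ be open rectangles with a side parallel to $\xi$. Let $A_\e$ be the union of the segments $R\cap\ell_s$ on which $|\nabla y|\le K$ and $|\la v_\e,\xi\ra|\le K$. Then the functions
\[
s\mapsto\frac1\delta\int_{A_\e\cap R'\cap\ell_s}|\partial_\xi y-\xi|^2\,d\HH
\]
tend to $0$ in measure.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$. Discard a segment of $A_\e$ if, for some $t\le1$, the segments of $A_\e$ within distance $t$ of it form a set of lines of measure less than $\gamma t$. By Vitali's covering lemma we discard a set of lines of measure at most $C\gamma$. Let $A'$ be the part of $R'$ covered by the other segments. It suffices to prove
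\begin{equation}\label{goal}
\frac1\delta\int_{A'}|\partial_\xi y-\xi|^2\to0 .
\end{equation}
Constants may depend on $\gamma,K,R,R'$. Fix $t_0\le1$ with $R'+B_{20t_0}\subset R$. Then $|A_\e\cap B_t(x)|\ge\gamma t^2/2$ for $x\in A'$ and $t\le t_0$. We use Lemma \ref{john} with $\tau=\gamma/20$.

\emph{Step 1: a pointwise bound.} Call \emph{scales} the numbers $2^k\e\le t_0$, $k\ge0$. For $x\in R'$ let $r(x)$ be the largest scale such that $\mu_\e(B_{20t}(x))\le\kappa t$ for all scales $t\le r(x)$. Set $r(x)=0$ if there is none. By Fubini's theorem the condition at scale $t$ fails on a set of measure at most $Ct$. Hence
\begin{equation}\label{rsmall}
|\{r\le t\}|\le Ct\qquad\text{for all }t\ge\e .
\end{equation}

Let $x\in A'$ with $r(x)>0$. For each scale $t\le r(x)$, let $a_t$ be the isometry of Lemma \ref{john} and $O_t$ its linear part. Comparing consecutive scales gives $|O_t-O_{t/2}|\le Cm_t/t$. The triangle containing $x$ gives $|\nabla y(x)-O_\e|\le Cm_\e/\e$. Finally, $|\la a_t-{\rm id},\xi\ra|\le K\delta+Cm_t\le C\delta$ on a subset of $A_\e\cap B_t(x)$ of measure at least $\gamma t^2/4$, so $|O_t\xi-\xi|=|O_t^T\xi-\xi|\le C\delta/t$. Therefore
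\[
|\partial_\xi y(x)-\xi|\le C\Gamma(x)+\frac{C\delta}{r(x)},\qquad\Gamma:=\sum_{\text{scales }t}\frac{m_t}t .
\]
Each term of $\Gamma$ has $L^2$ norm at most $C\delta$, so $\int\Gamma^2\le C\delta^2\log^2\e=o(\delta)$.

Let $\Lambda>1$. On $\{r>\Lambda\delta\}$ we use the pointwise bound and sum \eqref{rsmall} over the scales. On $\{r<\delta/\Lambda\}$ we use $|\nabla y|\le K$ and \eqref{rsmall}. Together these sets contribute at most $C/\Lambda+o(1)$ to \eqref{goal}.

\emph{Step 2: the critical scale.} It remains to treat $X=A'\cap\{\delta/\Lambda\le r\le\Lambda\delta\}$, which has measure at most $C\Lambda\delta$. Tile the plane by squares $W$ of side $L\delta$, $L\ge40\Lambda$, with a side parallel to $\xi$. Let $W^*$ be the concentric square of triple side.

If $W$ meets $X$, the maximality of $r$ gives $\mu_\e(W^*)\ge\kappa\delta/\Lambda$. So at most $C\Lambda/\delta$ squares meet $X$. Those with $\mu_\e(W^*)>L^3\delta$ have total area at most $C\delta/L$. We claim that, uniformly for the other squares meeting $X$,
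\begin{equation}\label{claim}
\big|\{x\in W\cap A_\e:|\partial_\xi y-\xi|^2>5K/L\}\big|=o(\delta^2).
\end{equation}
Then $X$ contributes at most $C\Lambda/L+o(1)$, and \eqref{goal} follows by letting $L\to\infty$ and then $\Lambda\to\infty$.

\emph{Step 3: proof of \eqref{claim}.} Suppose that it fails along a sequence of squares. Translate, and dilate both configurations by $1/\delta$. We obtain maps $Y_j$ on a fixed square of side $L$, with vanishing lattice spacing and energy at most $L^3$. The sets in \eqref{claim} become sets $D_j$ with $|D_j|\ge c>0$.

The rescaled good sets $G_j$ have bounded perimeter in the square, and their complements have vanishing area. By the coarea formula, for a suitable translate of the unit grid in the target, the preimages in $G_j$ of its cells have bounded total perimeter. By the isoperimetric inequality, the preimages of area less than $\alpha$ have total area at most $C\sqrt\alpha$. So one preimage contains a subset $D_j'\subset D_j$ with $|D_j'|\ge c'>0$.

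After a translation, $|Y_j|\le2$ on $D_j'$, and hence $|Y_j|\le2+KL$ on the $\xi$-segments of the square through $D'_j$. Choose $\lambda_j\in(3+KL,4+KL)$ so that $P_j=G_j\cap\{|Y_j|<\lambda_j\}$ has bounded perimeter. Lemma \ref{limits} gives an injective piecewise isometry $Y$ on a set $P$. We may assume that its three convergences hold almost everywhere.

The set $\limsup D_j'$ has positive measure. Take a typical point $x$ in it. Then $|\partial_\xi Y(x)-\xi|^2\ge5K/L$. Along the indices with $x\in D_j'$, the maps $Y_j$ are $K$-Lipschitz on the $\xi$-segment through $x$, and $\la Y_j-{\rm id},\xi\ra$ oscillates there by at most $2K$. Thus the segment lies in $P$ up to a null set, and $Y$ has the same two properties on it. Since $Y$ jumps on its interfaces, $\partial_\xi Y$ is a constant unit vector $p$ on the segment. Hence $(1-\la p,\xi\ra)L\le2K$, that is, $|p-\xi|^2\le4K/L$. This is a contradiction.
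\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and of the first part of Theorem \ref{maindet}]
\emph{Step 1: compactness.} Fix $\tau$ and a compact subset of $\Om$. Cover it by balls of small radius $t$ whose $20$-fold dilates have bounded overlap. The balls to which Lemma \ref{john} does not apply have total area at most $Ct/\kappa$. On each other ball, $v_\e$ is within $C_\tau\sqrt{\kappa t}$ of an affine map outside a fraction $\tau$. By the $L^2$ bound these affine maps are bounded uniformly in $\e$. Taking first $\tau$ and then $t$ small, we see that $(v_\e)$ is totally bounded for convergence in measure. By the $L^2$ bound it is precompact in $L^1$. Let $v_\e\to v$, along a sequence for which the energies converge.

\emph{Step 2: slices.} Fix $\xi\in S^1$, $K>2$ and an open rectangle $U\Subset\Om$ with a side parallel to $\xi$. Put
\[
e_\e^\xi=\one_G\,\frac{|\partial_\xi y|-1}\delta .
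\]
By \eqref{basic}, $\limsup\int_U|e_\e^\xi|^2\le C\mu(\overline U)$. Since $0\le|p|-\la p,\xi\ra\le|p-\xi|^2/2$ for every vector $p$, the slices $f_\e$ of $\la v_\e,\xi\ra$ satisfy
\begin{equation}\label{onesided}
0\le e_\e^\xi-f_\e'\le\frac{|\partial_\xi y-\xi|^2}{2\delta}\qquad\text{on }G .
\end{equation}

Call a triangle \emph{broken} if it has a deformed side longer than $2K\e$, and \emph{torn} if it has one longer than $4K\e$. Let $n_\e(s)$ and $N_\e(s)$ be the numbers of bad and of broken triangles meeting $U\cap\ell_s$. By \eqref{basic}, $\int n_\e\,ds\le C$.

Pass to a subsequence so that, on almost every line, $f_\e$ converges in $L^1$ to the slice $f$ of $v$, and the quantities in Lemma \ref{buckling} tend to $0$ for all integer bounds and all rectangles with rational coordinates in the frame $(\xi,\xi^\perp)$. Fix such a line, avoiding the atoms. Take any further subsequence along which $n_\e+\int_{U\cap\ell_s}|e^\xi_\e|^2$ is bounded. We may assume that the torn triangles met by $U\cap\ell_s$ converge to a finite set $Z$.

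On a compact interval of $U\cap\ell_s\setminus Z$ we have $|\nabla y|\le CK$, so bad triangles contribute at most $CKn_\e\e/\delta\to0$ to $\int|f_\e'|$. By \eqref{onesided}, $\int(f_\e')^+$ is bounded on this interval. Together with the $L^1$ bound, this bounds $f_\e$ locally uniformly off $Z$. Lemma \ref{buckling} and \eqref{onesided} now give $f_\e'-e_\e^\xi\to0$ in $L^1_{\rm loc}$ off $Z$. Hence $f\in H^1(U\cap\ell_s\setminus Z)$ and $e_\e^\xi\rightharpoonup f'$ in $L^2$.

A line crossing a torn triangle crosses a side longer than $2K\e$, by the triangle inequality. Thus each point of $Z\cap U$ accounts for two broken triangles, and $2\#S_f\le\liminf N_\e$.

We integrate in $s$ by Fatou's lemma, after adding a vanishing multiple of $n_\e+\int|e_\e^\xi|^2$ to select the subsequences. For every $g\in L^2(U)$ we obtain
\begin{equation}\label{sliced}
\int_U|f'-g|^2\le\liminf\int_U|e_\e^\xi-g|^2,\qquad
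2\int\#(S_f\cap U)\,ds\le\liminf\int N_\e\,ds .
\end{equation}
Expanding the squares and using that $g$ is arbitrary shows that $e_\e^\xi\rightharpoonup f'$ in $L^2(U)$. This device comes from \cite{BCD}.

\emph{Step 3: the energy.} A broken triangle has two sides longer than $K\e$, and each side belongs to two triangles. So each broken triangle accounts for energy at least $\e\inf_{[K,\infty)}J$. It is met by a set of $\xi$-lines of measure $\e\,\sigma(\xi)$, where $\sigma(\xi)=\max_k|\la\eta_k,\xi^\perp\ra|$. Letting $K\to\infty$ in \eqref{sliced} gives
\[
\frac{2J_\infty}{\sigma(\xi)}\int\#(S_f\cap U)\,ds\le\mu(\overline U).
\]
As $U$ and $\xi$ are arbitrary, $v\in GSBD(\Om)$ with $\lambda=dx+C\mu$. Moreover $e(v)\in L^2$ and $e_\e^\xi\rightharpoonup\la e(v)\xi,\xi\ra$ locally.

For a.e.\ $\xi$ we have $\la[v],\xi\ra\ne0$ at $\HH$-a.e.\ point of $S_v$, and therefore
\[
\mu\ge\frac{2J_\infty}{\sigma(\xi)}|\la\nu_v,\xi\ra|\,\HH|_{S_v}.
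\]
Letting $\xi\to\eta_k$ and using $\sigma(\eta_k)=\sqrt3/2$, we get $\mu\ge\varphi(\nu_v)\HH|_{S_v}$.

Sharing each bond between its two triangles gives the energy density $\frac2{\sqrt3\e}\sum_kJ(1+\delta e_\e^{\eta_k})$ on $G$. Discard the set where some $|e_\e^{\eta_k}|$ exceeds $\delta^{-1/2}$, which has vanishing measure. Taylor's formula and weak lower semicontinuity give $\mu\ge Q(e(v))\,dx$. The two lower bounds for $\mu$ are mutually singular, so they can be added.

\emph{Step 4: the constraint.} Let $0\le\zeta\in C_c^\infty(\Om)$ and $\supp\zeta\subset\Om'\Subset\Om$. Injectivity gives $\int_{G\cap\Om'}\zeta(y)|\det\nabla y|\le\int\zeta$. Since $|\Om'\setminus G|\le C\e$,
\[
\int_{G\cap\Om'}\frac{\zeta(x+\delta v_\e)-\zeta(x)}\delta+\int_{G\cap\Om'}\zeta(y)\,\frac{|\det\nabla y|-1}\delta\le\frac{C\e}\delta .
\]
The first integral tends to $\int\la\nabla\zeta,v\ra$, because $v_\e\to v$ in $L^1$. By Heron's formula, on $G$ we have
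\[
\frac{|\det\nabla y|-1}\delta=\frac23\sum_ke_\e^{\eta_k}+O\Big(\delta\sum_k|e_\e^{\eta_k}|^2\Big).
\]
As $\frac23\sum_k\la e\eta_k,\eta_k\ra=\tr e$, the second integral tends to $\int\zeta\tr e(v)$. This proves \eqref{weak}.
\end{proof}

\section{A density theorem for opening cracks}

An \emph{elementary crack} is a field $u\one_\Pi$, where $\Pi$ is an open half-plane with inner normal $\nu$, $u\in C_c^\infty(\R^2;\R^2)$ and $\la u,\nu\ra\ge0$. A \emph{simple field} is a finite sum
\[
w=w_0+\sum_iu_i\one_{\Pi_i}
\]
of some $w_0\in C_c^\infty(\R^2;\R^2)$ and of elementary cracks with normals $\nu^i$, where each $u_i$ is supported in an open rectangle $R_i$ with midline $\Sigma_i=R_i\cap\partial\Pi_i$, and the $\overline R_i$ are disjoint.

\begin{theorem}\label{density}
Let $g:\R^2\times S^1\to[0,\infty)$ be bounded and upper semicontinuous, with $g(-z,-\nu)=g(z,\nu)$. For every $v\in\A(\Om)$ and $\sigma>0$ there is a simple field $w$ such that $\|w-v\|_*\le\sigma$ on $\Om$ and
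\[
\sum_i\int_{\Sigma_i}g(u_i,\nu^i)\,d\HH\le\int_{S_v}g([v],\nu_v)\,d\HH+\sigma .
\]
\end{theorem}

By normalization and monotone approximation from above, we may assume that $g$ is Lipschitz and $0\le g\le1$. The class $\A$ is a convex cone. It is stable under multiplication by smooth cut-off functions $\chi\ge0$, because $m_{\chi v}=\chi m_v$.

Let $v\in\A(\R^2)$ have compact support. Call a line $\ell_s$ \emph{generic} if $m_v(\ell_s)=0$ and $s$ is a Lebesgue point of $s\mapsto v|_{\ell_s}\in L^1(\R)$. In each direction almost every line is generic. If the sides of a convex polygon $P$ lie on generic lines and $n$ is its outer normal, approximating $\one_P$ by products of one-dimensional cut-offs gives $\dv(v\one_P)=\one_P\dv v-\la v,n\ra\HH|_{\partial P}$. In particular
\begin{equation}\label{flux}
\int_{\partial P}\la v,n\ra\,d\HH\ge\int_P\tr e(v).
\end{equation}

The first lemma removes most of the crack.

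\begin{lemma}[replacing arcs by chords]\label{chord}
Let $v\in\A(\R^2)$ have compact support and let $\gamma\in(0,1/4)$. For $\HH$-a.e.\ $x_0\in S_v$ and all small $r$, there are $v_r\in\A(\R^2)$ and an elementary crack $u\one_\Pi$ with normal $\nu$, such that $u$ and $v_r-v$ have compact support in $B_r=B_r(x_0)$ and
\begin{gather*}
\|v_r+u\one_\Pi-v\|_*^2\le\gamma r,\qquad\HH(S_{v_r}\cap B_r)\le C\gamma r,\\
\int_{\partial\Pi\cap B_r}g(u,\nu)\,d\HH\le\int_{S_v\cap B_r}g([v],\nu_v)\,d\HH+C\gamma r .
\end{gather*}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: typical points.} Up to a null set, $S_v$ is covered by countably many $C^1$ graphs $\Gamma$, each dividing a rectangle into two Lipschitz domains $D^\pm$. Fix one. Take a cut-off $\chi$ equal to $1$ near $\overline\Gamma$, and apply Theorem \ref{ccs} to $\chi v$ in $D^\pm$. We get sets $\omega^\pm\subset D^\pm$ and, after extension, $w^\pm\in H^1(\R^2;\R^2)$ with $v=w^\pm$ in $D^\pm\setminus\omega^\pm$ near $\Gamma$.

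By shrinking $\supp\chi$ we can make $\HH(\partial^*\omega^\pm)$ as small as we wish. So it suffices to treat a.e.\ $x_0\in S_v\cap\Gamma$ outside $\partial^*\omega^+\cup\partial^*\omega^-$. At such a point $\omega=\omega^+\cup\omega^-$ has density $0$, since neither $\omega^\pm$ can have density $1$. By the density theorems for measures we may also assume
\begin{equation}\label{typical}
\HH\big((\partial^*\omega\cup(S_v\triangle\Gamma))\cap B_r\big)+\int_{B_r}\big(|v|^2+|e(v)|^2+|w^\pm|^2+|\nabla w^\pm|^2\big)=o(r),
\end{equation}
and that $x_0$ is a Lebesgue point of $g([v],\nu_v)$ on $S_v$. Take $x_0=0$ and $\nu_v(0)=(0,1)$. Put $z=w^+-w^-$. By Poincar\'e's inequality and the definition of $v^\pm(0)$, the mean $\bar z$ of $z$ on $B_r$ tends to $[v](0)$.

\emph{Step 2: the chord.} Consider lines of direction $(1,\pm1)$. Almost every such line that meets $\omega\cap B_r$ in positive length either meets $\partial^*\omega\cap B_{2r}$ or has its whole intersection with $B_{2r}$ in $\omega$. These lines therefore form a set of measure $o(r)$.

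We can thus choose $p,q\in\Gamma$ with $-p_1,q_1\in((1-2\gamma)r,(1-\gamma)r)$ such that the four lines of direction $(1,\pm1)$ through them are generic and meet $\omega\cap B_r$ in a null set. We also require almost all their points to be Lebesgue points of $v$, $w^\pm$ and $\one_\omega$.

These lines bound an open rectangle $P\subset B_{(1-\gamma/2)r}$ with diagonal $[p,q]$. Its closure contains the arc of $\Gamma$ from $p$ to $q$. Let $\Pi$ be the half-plane above the line through $p$ and $q$. Its normal $\nu$ tends to $(0,1)$. We have $v=w^+$ on the two upper sides of $P$ and $v=w^-$ on the two lower sides. By the divergence theorem, \eqref{flux} and \eqref{typical},
\[
\int_{[p,q]}\la z,\nu\ra=\int_{\partial P}\la v,n\ra-\int_{P\cap\Pi}\dv w^+-\int_{P\setminus\Pi}\dv w^-\ge-o(r^{3/2}).
\]
By the trace inequality, the mean of $|z-\bar z|$ on $[p,q]$ is at most $C\|\nabla z\|_{L^2(B_r)}=o(\sqrt r)$. Hence $\la\bar z,\nu\ra\ge-o(\sqrt r)$, which in particular proves \eqref{contact} at $x_0$. By Poincar\'e's inequality, $b=\la z,\nu\ra^-$ satisfies
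\begin{equation}\label{bsmall}
\int_{B_r}\big(|\nabla b|^2+r^{-2}b^2\big)=o(r).
\end{equation}

\emph{Step 3: the modification.} Take cut-offs $\chi_0,\chi_1$ with values in $[0,1]$ as follows: $\chi_1\in C_c^\infty(B_r)$ equals $1$ on $P$ and has $|\nabla\chi_1|\le C/(\gamma r)$, and $\chi_0\in C_c^\infty(P)$ equals $1$ on $\partial\Pi\cap B_{(1-3\gamma)r}$. Put
\[
\tilde u=\chi_0(z+b\nu),\qquad
v_r=v\one_{\R^2\setminus P}+(w^-+z\one_\Pi)\one_P+(\chi_1b\nu-\tilde u)\one_\Pi .
\]
Then $\la\tilde u,\nu\ra\ge0$. Neither a jump nor a singular divergence is created on $\partial P$. The normal jump of $v_r$ on $\partial\Pi$ has the nonnegative value $(1-\chi_0)\la z,\nu\ra^+$ on $[p,q]$, and is increased by $\chi_1b\ge0$ elsewhere. So $v_r\in\A(\R^2)$.

Inside $B_r$, the set $S_{v_r}$ lies in $(S_v\setminus\overline P)\cup(\partial\Pi\setminus B_{(1-3\gamma)r})$ up to a null set, and has length at most $C\gamma r$. By \eqref{typical} and \eqref{bsmall}, $\|v_r+\tilde u\one_\Pi-v\|_*^2=o(r)$. The mean of $|\tilde u-[v](0)|$ on $\partial\Pi\cap B_{(1-3\gamma)r}$ tends to $0$, which gives the estimate on $g$. We take for $u$ a fine mollification of $\tilde u$.
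\end{proof}

The second lemma treats the remaining crack and loses a constant factor in its length. Call a field \emph{polygonal} if it has compact support and is Lipschitz on each piece of a finite polygonal partition.

\begin{lemma}[rough approximation]\label{rough}
Let $v\in\A(\R^2)$ have compact support. There are polygonal fields $w\in\A(\R^2)$ with $\|w-v\|_*$ arbitrarily small, such that $S_w$ lies in a finite union of segments of total length at most $C\HH(S_v)$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: local affine approximations.} Let $h$ be small. For $k\in h\mathbb Z^2$ let $B_k=B_{10h}(k)$, and let $\bar v_k,\bar e_k$ be the means of $v,e(v)$ on $B_k$. Put
\[
\sigma_k=\|e(v)-\bar e_k\|_{L^2(B_k)},\qquad\rho_k=\|v-\bar v_k\|_{L^2(B_k)}+h\sigma_k .
\]
Then $\sum_k(\sigma_k^2+\rho_k^2)\to0$ as $h\to0$.

Call $k$ \emph{regular} if $\HH(S_v\cap B_k)\le\kappa h$, for a small absolute constant $\kappa$. For regular $k$ apply Theorem \ref{ccs} to $v-\bar e_kx$, and then Korn's inequality. We get a set $\omega_k$ with $\HH(\partial^*\omega_k)\le C\HH(S_v\cap B_k)$ and $|\omega_k|\le h^2$, a function $w_k\in H^1(B_k)$ equal to $v$ off $\omega_k$, and an affine map $a_k$ with $e(a_k)=\bar e_k$ and
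\begin{equation}\label{korn}
\|\nabla(w_k-a_k)\|_{L^2(B_k)}+h^{-1}\|w_k-a_k\|_{L^2(B_k)}\le C\sigma_k .
\end{equation}
For the other $k$ set $a_k=\bar v_k$. Comparing affine maps outside the sets $\omega_k$, we find
\begin{equation}\label{compare}
\|a_k-\bar v_k\|_{L^2(B_k)}\le C\rho_k,\qquad\|a_k-a_l\|_{L^\infty(B_k)}\le C(\sigma_k+\sigma_l).
\end{equation}
The first estimate holds for all $k$, and the second for regular $k,l$ with $|k-l|\le3h$.

\emph{Step 2: the mesh.} Consider a translate of the triangulation $h\mathbf T$. For a node $p$ let $k(p)$ be a closest point of $h\mathbb Z^2$. Let $W$ be continuous and piecewise affine, with $W(p)=a_{k(p)}(p)$. By \eqref{compare}, $\|W-v\|_{L^2}^2\le C\sum\rho_k^2$.

Call a triangle $T$ \emph{sound} if, for each of its vertices $p$, the index $k(p)$ is regular and $\HH(\partial T\cap\omega_{k(p)})=0$. Otherwise call it \emph{cracked}. There are at most $C\HH(S_v)/h$ irregular indices. The lines of a given direction that meet $\omega_k$ in positive length form a set of measure at most $\HH(\partial^*\omega_k)$. Averaging over translates, as in \cite{Ch}, we find one for which
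\begin{equation}\label{mesh}
\#\{\text{cracked triangles}\}\le\frac{C\HH(S_v)}h,\qquad h\int_{\text{edges}}|v-W|^2\,d\HH\le C\sum_k\rho_k^2 .
\end{equation}
We may also require that the mesh lines be generic, and that on them $v$ agree with the trace of $w_k$ in $B_k\setminus\omega_k$.

Let $\sigma_T$ be the sum of $\sigma_{k(p)}$ over the vertices of $T$. If $T$ is sound, then \eqref{korn}, \eqref{compare} and the trace inequality give
\begin{equation}\label{sound}
\|e(W)-e(v)\|_{L^2(T)}\le C\sigma_T,\qquad\int_{\partial T}|v-W|\,d\HH\le Ch\sigma_T .
\end{equation}
The union $U$ of the cracked triangles has area $O(h)$. So the integrals of $|v|^2$, $|e(v)|^2$ and $|W|^2$ on $U$ tend to $0$.

\emph{Step 3: matching fluxes.} Let $f$ be a side of a cracked triangle $T$, with outer normal $n$. Put $\Phi_{T,f}=\int_f\la W,n\ra$ if the triangle across $f$ is sound, and $\Phi_{T,f}=\int_f\la v,n\ra$ otherwise. Let $\Phi_T=\sum_f\Phi_{T,f}$. By \eqref{flux} and \eqref{sound},
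\[
h^{-2}\sum_{T\subset U}(\Phi_T^-)^2\le C\int_U|e(v)|^2+C\sum_k\sigma_k^2\to0 .
\]

A field $c+\beta x$, with $c\in\R^2$ and $\beta\in\R$, has constant normal component on each side of $T$, and its three fluxes can be prescribed freely. Let $u_T$ be the one with fluxes $\Phi_{T,f}-\Phi_T^+/3$. Then $2\beta|T|=-\Phi_T^-$, and
\[
\int_T|e(u_T)|^2\le Ch^{-2}(\Phi_T^-)^2,\qquad\int_T|u_T|^2\le Ch\int_{\partial T}\big(|v|^2+|W|^2\big).
\]
Let $w$ be $W$ on sound triangles and $u_T$ on cracked ones. By the above and \eqref{mesh}, $\|w-v\|_*\to0$.

Between two cracked triangles $T,T'$, the normal jump of $w$ is $(\Phi_T^++\Phi_{T'}^+)/(3h)\ge0$. On a side $f$ between a cracked $T$ and a sound $T'$, it is $\Phi_T^+/(3h)+l_f$, where $l_f$ is $\la W,n\ra$ minus its mean on $f$.

\emph{Step 4: removing $l_f$.} Let $o$ be the vertex of $T'$ opposite to $f$. Then $T\cap B_h(o)$ is a circular segment with chord $f$. The field $\theta(x-o)^\perp$ has no strain and is tangent to the arc. Its normal component on $f$ is affine with zero mean, and we choose $\theta=\theta_f$ so that it equals $l_f$. Then $|\theta_f|h\le C\sup_f|W|$.

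Inscribe in the circular segment the polygon formed by $f$ and $N$ equal chords of the arc, and add $\theta_f(x-o)^\perp$ to $w$ on this polygon. The normal jump on $f$ becomes nonnegative. Summed over $f$, these fields have squared $L^2$ norm at most $C\int_U|W|^2\to0$.

On each of the $N$ small chords, the normal jump is at most $|\theta_f|h/N$ in absolute value. Along each such chord, with normal $\nu$, add the elementary crack with $u=|\theta_f|(h/N)\chi\nu$. Here $\chi\ge0$ equals $1$ on the chord, is supported within $h/N$ of its midpoint, and has $|\nabla\chi|\le CN/h$. The resulting field is in $\A(\R^2)$. For fixed $h$ these last corrections have $\|\cdot\|_*^2=O(1/N)$, so they are negligible for large $N$.

Each cracked triangle has produced segments of total length at most $Ch$, and \eqref{mesh} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\gamma$ be small.

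\emph{Step 1: extension.} Cover $\partial\Om$ by balls $B_1,\dots,B_m$ with vectors $b_k$ such that $(\overline\Om\cap B_k)+tb_k\subset\Om$ for small $t>0$. Take nonnegative $\chi_0\in C_c^\infty(\Om)$ and $\chi_k\in C_c^\infty(B_k)$ with sum $1$ on $\overline\Om$, such that $\chi_0=1$ near all of $S_v$ except a set of length $\gamma/m$. The field
\[
\chi_0v+\sum_{k\ge1}(\chi_kv)(\cdot+tb_k)
\]
is in $\A$ on a neighbourhood of $\overline\Om$, and tends to $v$ in $\|\cdot\|_*$ on $\Om$ as $t\to0$. Its jump set and jump differ from those of $v$ only on a set of length $C\gamma$. After a cut-off outside $\overline\Om$, we may therefore assume that $v\in\A(\R^2)$ has compact support.

\emph{Step 2: polygonal cracks.} By the Vitali--Besicovitch theorem, finitely many disjoint balls $B_{r_i}(x_i)$ from Lemma \ref{chord} cover $S_v$ up to length $\gamma$, with $\sum r_i\le\HH(S_v)$. Modifying $v$ in each ball gives $v'\in\A(\R^2)$ and elementary cracks $u_i\one_{\Pi_i}$ with
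\[
\Big\|v'+\sum_iu_i\one_{\Pi_i}-v\Big\|_*^2+\HH(S_{v'})\le C\gamma,
\]
where $C$ now depends on $\HH(S_v)$. Replace $v'$ by an approximation from Lemma \ref{rough}. Since $\A$ is a cone, we get a polygonal $w\in\A(\R^2)$ with $\|w-v\|_*^2\le C\gamma$. Its jump set lies in a finite union of segments $\Sigma$, and
\[
\int_\Sigma g([w],\nu_\Sigma)\,d\HH\le\int_{S_v}g([v],\nu_v)\,d\HH+C\gamma .
\]

\emph{Step 3: separating the cracks.} Let $Z$ be the finite set of vertices of the partition and of endpoints and crossings of $\Sigma$. As in \cite{CT}, we use that points have zero capacity. There are smooth $\chi$ with values in $[0,1]$, vanishing near $Z$ and equal to $1$ outside an arbitrarily small neighbourhood of $Z$, with $\|1-\chi\|_{H^1}$ arbitrarily small. Since $w$ and $\nabla w$ are bounded, $\chi w$ satisfies the same estimates as $w$.

The jump of $\chi w$ is Lipschitz and compactly supported in the midlines $\Sigma_i\subset\Sigma$ of finitely many thin rectangles $R_i$ with disjoint closures. Let $\Pi_i$ now be a half-plane whose boundary contains $\Sigma_i$. Extend the jump on $\Sigma_i$ constantly in the normal direction and cut it off inside $R_i$. This gives Lipschitz fields $\tilde u_i$ with $\la\tilde u_i,\nu^i\ra\ge0$ and $\chi w-\sum\tilde u_i\one_{\Pi_i}\in H^1(\R^2)$. We conclude by mollifying this difference and each $\tilde u_i$.
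\end{proof}

\section{Upper estimates}

By Theorem \ref{density} and a diagonal argument, it suffices to construct recovery sequences for simple fields. We need one fact about the lattice.

\begin{lemma}\label{lattice}
Let $\nu\in S^1$ and let $\eta\in\mathsf S$ maximize $\la\eta,\nu\ra$. Let $d\in\mathbf T$ with $\la d,\nu\ra>0$, and let $t\ge0$. If $|d|=1$, then $\la d,\eta\ra>0$. If $|d|>1$, then $|d+t\eta|\ge\max\{\sqrt3,\frac{\sqrt3}2|d|\}$.
\end{lemma}

\begin{proof}
This is clear if $\la d,\eta\ra\ge0$. Otherwise, since the angle between $\eta$ and $\nu$ is at most $\pi/6$, we have $\sqrt3|\la d,\eta\ra|<|\la d,\eta^\perp\ra|$. Hence $|\la d,\eta^\perp\ra|\ge\frac{\sqrt3}2|d|$. Also $|\la d,\eta^\perp\ra|$ is a multiple of $\sqrt3/2$. It cannot equal $\sqrt3/2$, for then $|\la d,\eta\ra|\ge1/2$. So it is at least $\sqrt3$, and it is a lower bound for $|d+t\eta|$.
\end{proof}

Let $w$ be a simple field. Its cracks are separated, so we treat them one at a time and write $w=w_0+u\one_\Pi$, with rectangle $R$, midline $\Sigma$ and normal $\nu$. Take $\eta$ as in Lemma \ref{lattice}, and $\zeta\in C_c^\infty(R;[0,1])$ equal to $1$ near $\supp u$. For a small $\gamma>0$, which is sent to $0$ after $\e$, put
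\[
u_\gamma=u+\gamma\zeta\eta,\qquad w_\gamma=w_0+u_\gamma\one_\Pi .
\]
Where $\zeta=1$ we have $\la u_\gamma,\nu\ra\ge\gamma/2$. Elsewhere $u_\gamma$ is a nonnegative multiple of $\eta$. A bond or a triangle is \emph{cut} if it has vertices both in $\Pi$ and outside $\Pi$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We use Theorem \ref{density} with $g=\varphi$, and let $v_\e=w_\gamma$ on the atoms. Then $v_\e\to w_\gamma$ in $L^2$.

Two atoms at distance more than $C\delta$, for a large $C$, remain more than $2\e$ apart. For closer atoms on the same side of $\partial\Pi$, the distance changes by a factor $1+O(\delta)$. If $i\notin\Pi$, $j\in\Pi$ and $d=j-i=O(\delta)$, then
\[
y(j)-y(i)=d+\delta u_\gamma(j)+O(\delta|d|).
\]
If $\zeta(j)=1$, the component along $\nu$ is at least $\gamma\delta/2-C\delta^2\gg\e$. Otherwise Lemma \ref{lattice} shows that the length is at least $(1-C\delta)\e$ for a bond, and at least $(1-C\delta)\sqrt3\,\e$ for any other pair. So all terms with $V$ vanish for small $\e$, and each cut bond costs at most $\e J_\infty$.

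The number of cut bonds meeting $\Sigma$ is at most $\frac2{\sqrt3\e}\sum_k|\la\nu,\eta_k\ra|\,\HH(\Sigma)+O(1)$. By Taylor's formula, the energy of the other bonds is a Riemann sum for $\int_\Om Q(e(w_\gamma))$, up to $o(1)$. Therefore
\begin{equation}\label{upper}
\limsup_{\e\to0}F_\e(v_\e)\le\int_\Om Q(e(w_\gamma))+\sum_i\varphi(\nu^i)\HH(\Sigma_i).
\end{equation}
Together with part (i), this proves (ii).
\end{proof}

Under the determinant constraint, the steps on the lips obstruct sliding. We flatten them, extending the surface relaxation that is shown in one example in \cite[Section 5.1]{BG}.

\begin{proof}[Proof of the upper bound in Theorem \ref{maindet}]
\emph{Step 1: the amount of flattening.} For $\nu\notin\mathsf D$ we have $\la\nu_1,\eta\ra=\la\nu_2,\eta\ra=\sqrt3/2$. Let $\nu_0$ be the multiple of $\nu$ with $\la\nu_0,\eta\ra=\sqrt3/2$. If $z\ne0$ and $\la z,\nu\ra\ge0$, let $\beta_0(z,\nu)$ be the least $\beta\in[0,1]$ such that
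\begin{equation}\label{beta}
\la z,(1-\beta)\nu_l+\beta\nu_0\ra\ge0\qquad\text{for }l=1,2 .
\end{equation}
Then \eqref{beta} holds for all $\beta\in[\beta_0,1]$. For other $z$ set $\beta_0=1$. The function $\beta_0$ is continuous where $z\ne0$ and $\nu\notin\mathsf D$. Hence
\[
g_0(z,\nu)=\sqrt{\dist(\nu,\mathsf D)}\;\beta_0(z,\nu),
\]
extended by $0$ for $\nu\in\mathsf D$, is bounded and upper semicontinuous. It vanishes at the points of $S_v$ where \eqref{facet} holds. We apply Theorem \ref{density} with $g=\varphi+Cg_0$.

If $\nu\notin\mathsf D$, choose a smooth $\beta:\partial\Pi\to[0,1]$, supported in the interior of $\{\zeta=1\}$, with
\[
\beta\ge\beta_0(u,\nu)\ \text{ on }\partial\Pi\cap\supp u,\qquad\int\beta\le\int_\Sigma\beta_0(u,\nu)+\gamma .
\]
If $\nu\in\mathsf D$, take $\beta=0$.

\emph{Step 2: the construction.} Call \emph{rows} the lattice lines parallel to $\eta$, and let $\pi(x)$ be the point where the row of $x$ meets $\partial\Pi$. Each row has one cut bond, whose ends we call \emph{lip atoms}. Fix an integer $m\ge1$. If $x$ is at distance $j\e$ from the lip atom $a$ of its row and of its side, put
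\[
\hat x=x+\beta(\pi(a))\,(1-j/m)^+\,(\pi(a)-a).
\]
Define $y(x)=\hat x+\delta w_0(\hat x)+\delta u_\gamma(\hat x)\one_\Pi(x)$. The corresponding displacements are bounded and converge to $w_\gamma$ in $L^2$.

The map $x\mapsto\hat x$ keeps atoms on their rows, and within each half-row it only increases their spacing. Hence triangles that are not cut keep their orientation, and their sides have length at least $(\sqrt3/2-o(1))\e$.

By Lemma \ref{lattice}, in a cut triangle the side parallel to $\eta$ is cut. Call its ends $a\notin\Pi$ and $a'=a+\e\eta$. The third vertex $b$ is also a lip atom, by the same fact applied to an adjacent triangle. Suppose that $b\notin\Pi$; in the other case use $b-a'$ in place of $b-a$. Choose the sign so that $\pm(b-a)^\perp=\e\nu'$ with $\la\nu',\eta\ra>0$. Then $\nu'\in\{\nu_1,\nu_2\}$. With $\beta$, $\zeta$ and $u_\gamma$ evaluated at $\pi(a)$,
\begin{align*}
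\pm(y(b)-y(a))^\perp&=\e\big(N+O(\delta)\big),\qquad N=(1-\beta)\nu'+\beta\nu_0,\\
y(a')-y(a)&=(1-\beta)\e\eta+\delta u_\gamma+O(\delta\e).
\end{align*}
We have $\la N,\eta\ra=\sqrt3/2$, $\la N,u\ra\ge0$ and $|u_\gamma|\le C\zeta$. So the scalar product of the two vectors above is at least
\[
\e\big(\tfrac12(1-\beta)\e+\tfrac12\gamma\delta\zeta-C\delta\e\big).
\]
This is positive for small $\e$, because $\beta=0$ or $\zeta=1$. Thus $\det\nabla y>0$ on all triangles.

\emph{Step 3: the energy.} Cut bonds cost at most $\e J_\infty$, as before. It remains to estimate the other bonds within $O(m\e)$ of $\supp\beta$.

Pass from one lip atom $a$ to the next on the same side. The quantity $|\pi(a)-a|/\e\in[0,1]$ changes by one of two amounts, of opposite signs and of sizes $\alpha$ and $1-\alpha$, where $\alpha\le C\dist(\nu,\mathsf D)$. So the second amount occurs at most $n\alpha+1$ times in $n$ consecutive rows. Accordingly, the strain of a bond is at most $C\beta(1/m+\alpha)+O(\delta)$ within a row or between ordinary rows, and at most $C\beta+O(\delta)$ between the exceptional rows.

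Since $J(r)\le C(r-1)^2$ for $r\ge1/2$, these bonds cost at most
\[
C\Big(\frac1m+m\alpha\Big)\int\beta+o(1).
\]
With $m=\lceil\dist(\nu,\mathsf D)^{-1/2}\rceil$, we obtain \eqref{upper} for $F_\e^{\det}$ with the additional term $C\sum_i\big(\int_{\Sigma_i}g_0(u_i,\nu^i)+\gamma\big)$. The conclusion follows.
\end{proof}

\begin{remark}[prescribed displacements]\label{dirichlet}
Let $D\Subset\Om$ be a Lipschitz open set and let $\bar v$ be smooth on $\R^2$. Theorems \ref{main} and \ref{maindet} and Corollary \ref{minima} remain true if all displacements are required to equal $\bar v$ outside $D$.

Only Step 1 of the proof of Theorem \ref{density} changes. We apply it to $v-\bar v\in\A(\R^2)$ and translate the pieces into $D$. We choose the partition of unity so that one of its functions equals $1$ near each point of $S_v$, except for a set of length $\gamma/m$. The later steps enlarge supports by an arbitrarily small amount.
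\end{remark}

\section{Finite deformations}

\begin{proof}[Proof of Theorem \ref{mainfin}]
\emph{Lower bound.} There are $O(1/\e)$ bad triangles meeting $\Om$. Lemma \ref{good} and Lemma \ref{limits}, with $P_j=G$, give compactness and the form of the limit. Off the torn triangles we have $|\nabla y_\e|\le CK$. So on almost every $\xi$-line each jump of $y$ is a limit of torn triangles, and accounts for two broken ones. The count in Steps 2 and 3 of the proof of Theorem \ref{main}(i) gives $\mu\ge\varphi(\nu_y)\HH|_{S_y}$. This is the bound found in \cite{BG} for $E_\e^{\det}$.

\emph{Upper bound.} Let $y=\sum_{k\ge1}a_k\one_{P_k}$, and recall that the interfaces coincide with $S_y$ up to a null set. We shrink each piece elastically by a few lattice spacings. Fix $\gamma>0$ and $n$ with $\sum_{k>n}|P_k|\le\gamma$. For $k\le n$, let $\nu_{P_k}$ be the inner normal of $P_k$, and choose $X_k\in C_c^\infty(\R^2;\R^2)$ with $\int_{\partial^*P_k}|X_k-\nu_{P_k}|\le\gamma/n$. Put $\Phi_k={\rm id}+20\e X_k$.

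Call $x\in P_k$, $k\le n$, \emph{safe} if $P_k$ fills more than $9/10$ of $B_{10\e}(\Phi_k(x))$. For a smooth field $X$ and a bounded set $P$ of finite perimeter, strict approximation of $\one_P$ by smooth functions gives
\[
|\{x\in P:x+\e X(x)\notin P\}|\le\e\int_{\partial^*P}\la X,\nu_P\ra^-\,d\HH+O(\e^2).
\]
Apply this with $X=20X_k+b$ and average over $|b|\le10$. Since $\la X,\nu_{P_k}\ra^-\le20|X_k-\nu_{P_k}|$, the unsafe points of $P_1\cup\dots\cup P_n$ have measure at most $C\gamma\e$ for small $\e$.

As $\Om$ is Lipschitz, there is $X_0\in C_c^\infty(\R^2;\R^2)$ such that $\Phi_0={\rm id}+\e X_0$ maps $\Om+B_{3\e}$ into $\Om$ for small $\e$. For $s$ in a unit cell of $\mathbf T$ and an atom $i$, put $x_i=\Phi_0(i+\e s)$. Define
\[
y_\e(i)=\begin{cases}a_k(\Phi_k(x_i))&\text{if $x_i$ is a safe point of $P_k$},\\ i+b_0&\text{otherwise.}\end{cases}
\]
Here $b_0$ is a fixed vector that places $\Om+b_0$ at distance at least $1$ from $y(\Om)$.

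Within each of these $n+1$ groups of atoms, distances change by a factor $1+O(\e)$, at a total cost $O(\e)$. Atoms of different groups end up at least $2\e$ apart. This is clear for the last group. For two other groups $k\ne l$, a smaller distance would give two balls of radius $10\e$ sharing more than half of their area, with more than $9/10$ of each filled by $a_k(P_k)$ and $a_l(P_l)$ respectively. This contradicts injectivity. So the terms with $V$ vanish, and a bond between two groups costs at most $\e J_\infty$.

Now average over $s$. The bonds with an unsafe end in $P_1\cup\dots\cup P_n$ number at most $C\gamma/\e$ on average. By slicing, the bonds of direction $\eta_l$ for which $x_i$ and $x_j$ lie in different pieces number at most
\[
\frac2{\sqrt3\,\e}\Big(\int_{S_y}|\la\nu_y,\eta_l\ra|\,d\HH+o(1)\Big)
\]
on average. Moreover, in the mean over $s$, the maps $y_\e$ converge in $L^1$ to the map equal to $y$ on $P_1\cup\dots\cup P_n$ and to ${\rm id}+b_0$ elsewhere. Hence we can choose $s=s_\e$ with
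\[
\limsup\|y_\e-y\|_{L^1}\le C\gamma,\qquad\limsup E_\e(y_\e)\le\int_{S_y}\varphi(\nu_y)\,d\HH+C\gamma .
\]
For small $\e$ the maps $y_\e$ are bounded independently of $\gamma$, and a diagonal argument concludes the proof.
\end{proof}

\section{Conclusions}

We have derived the continuum impenetrability conditions of planar brittle fracture from a lattice with pair interactions only.

$\bullet$ Short-range repulsion is enough to exclude folding and interpenetration, so a determinant constraint is not needed for this purpose.

$\bullet$ Repulsion changes neither the elastic moduli nor the toughness. It only restricts the domain of the limit: to injective maps at finite deformations, and to opening or sliding cracks at small deformations.

$\bullet$ At small deformations the determinant constraint selects the same displacements. Any further cost is bounded by the length of the part of the crack where \eqref{facet} fails.

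We have not computed this further cost, nor the limit of $E_\e^{\det}$ at finite deformations. The proof of the density theorem uses that most lines avoid a set of small perimeter, which is a planar fact.

\end{document}
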